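\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\D}{\slashed D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Coupled Dirac-harmonic maps from shortest loops]
{Coupled Dirac-harmonic maps from shortest loops with prescribed holonomy}
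\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Jost and Zhu showed that every closed spin torus has null-homotopic
Dirac-harmonic maps into every closed nonflat surface, with rank one,
nowhere-vanishing tension and unbounded energy. We give a short,
elementary proof. All the solutions are obtained from a single curve:
a shortest loop whose holonomy is a rotation through $\pi/n$, for one
large $n$. This loop exists by the Arzel\`a--Ascoli theorem. It avoids
the zeros of the curvature because a loop of length $L$ through such a
zero has holonomy angle $O(L^3)$, whereas suitable circles achieve
order $L^2$. The same argument on a cylinder proves their theorem on
prescribed homotopy classes in negative curvature.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $(M,g)$ be a closed Riemannian spin surface and $(N,h)$ a
Riemannian manifold. Following Chen, Jost, Li, and Wang \cite{CJLW06},
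a \emph{Dirac-harmonic map} is a map $\phi:M\to N$ together with a
section $\Psi$ of $\Sigma M\otimes_\RR\phi^*TN$ such that
\begin{equation}\label{eq:DH}
 \D^\phi\Psi=0,\qquad \tau_g(\phi)=\cR(\phi,\Psi).
\end{equation}
Here $\tau_g$ is the tension field, and the curvature term $\cR$ is
recalled in \eqref{eq:force}. The pair is \emph{coupled} if $\phi$ is
not harmonic.

Index theory produces many uncoupled solutions \cite{AG13}, and
coupled ones on noncompact surfaces were found in \cite{JMZ09}. On
closed sources, coupled solutions were constructed independently by
B\'ek\'esi \cite{Bekesi26} and by Jost--Zhu \cite{JZ26a}. The main
theorem of the latter paper allows arbitrary metrics, and our purpose
is to give a simpler proof of it. We write
$E_g(\phi)=\frac12\int_M|d\phi|^2$ and denote the Gaussian curvature
of the target by $K$.

\begin{theorem}[Nonflat surface targets {\cite[Theorem~1.1]{JZ26a}}]
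\label{thm:main}
Suppose that $(N,h)$ is a closed Riemannian surface, orientable or
not, with $K\not\equiv0$. Fix any metric $g$ and any spin structure on
a closed oriented torus $M$. Then \eqref{eq:DH} has smooth solutions
$(\phi_j,\Psi_j)$ with $\phi_j$ null-homotopic and
\begin{equation}\label{eq:conclusions}
 \rank(d\phi_j)=1,\qquad
 \tau_g(\phi_j)\ne0\ \text{everywhere},\qquad
 E_g(\phi_j)\to\infty.
\end{equation}
The spinors become parallel on passing to a flat metric conformal
to $g$.
\end{theorem}

The same tools give the second main result of that paper.

\begin{theorem}[Negatively curved targets {\cite[Theorem~1.2]{JZ26a}}]
\label{thm:negative}
Suppose in addition that $N$ is oriented, that $K<0$, and that the
spin structure is trivial. Then solutions with the other properties in
Theorem~\ref{thm:main} exist in each homotopy class of maps $M\to N$.
\end{theorem}

The maps factor through a closed curve $\gamma$ satisfying
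\begin{equation}\label{eq:magnetic}
 \nabla_s\dot\gamma=\lambda K(\gamma)J\dot\gamma,\qquad
 \lambda\ne0\ \text{constant},\qquad
 K\circ\gamma\ \text{nowhere zero},
\end{equation}
where $J$ is rotation by $\pi/2$. To accommodate every spin structure,
some iterate of $\gamma$ should have holonomy $-\id$. We therefore
take a shortest loop among all loops whose holonomy is a rotation
through the angle $\theta=\pi/n$. The differential equation in
\eqref{eq:magnetic} is the Lagrange equation of this problem. Its
multiplier is nonzero, since the holonomy of a closed geodesic fixes
a vector. The remaining point is to keep the loop away from the zeros
of $K$. If $L$ is its length, comparison with a circle gives
$L^2\le C\theta$, while a zero of $K$ on the loop would give
$\theta\le CL^3$. For small $\theta$ the two are incompatible.

In \cite{JZ26a}, this point is settled by proving that minimizers
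concentrate at the maxima of $|K|$. That requires the sharp
Poincar\'e inequality and a matching asymptotic expansion for circles.
Here only the exponents $2$ and $3$ matter. The rest of the proof
also becomes shorter. Holonomy is defined for every loop, so we need
no energy cutoff, no comparison of spanning disks, and no orientation
cover. Minimizing length makes weak compactness in Sobolev spaces
unnecessary. Finally, the spinor is written in terms of parallel
fields, which removes the Frenet frame, the phase function, the
total-turning identity, and the case distinction between spin
structures.

\medskip
\noindent\textbf{Related work.}
The plan of obtaining \eqref{eq:magnetic} by constrained minimization
and absorbing the multiplier into the spinor is due to Jost--Zhu
\cite{JZ26a}. We also retain their use of circles as competitors and
the classical regularity argument. The description of one-dimensional
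solutions by two parallel fields is due to Chen--Jost--Sun--Zhu
\cite{CJSZ15}. B\'ek\'esi \cite{Bekesi26} formulated the closing
condition in terms of holonomy and extended such solutions to
products. Lemma~\ref{lem:spinor} is a version of these constructions.
Minimizing length at fixed holonomy is Montgomery's isoholonomic
problem \cite{Mont90}, where the zeros of the curvature are a known
source of degenerate minimizers \cite{Mont94}. The sequel
\cite{JZ26b} determines all homotopy classes containing coupled
solutions, and relies on Theorem~\ref{thm:main} for the trivial class.
It prescribes periods of a connection form on a cylindrical cover, as
we do in Section~\ref{sec:homotopy}. No result from the papers named
in this paragraph is assumed below.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} turns a suitable loop into a Dirac-harmonic
map. Section~\ref{sec:loops} finds the loop and completes the proof of
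Theorem~\ref{thm:main}. Section~\ref{sec:homotopy} is needed only for
Theorem~\ref{thm:negative}.

\section{Conventions and the spinor construction}\label{sec:prelim}

Clifford multiplication by a unit vector is unitary and has square
$-\id$. The operator $\D^\phi$ is the Dirac operator of the tensor
product connection on $\Sigma M\otimes_\RR\phi^*TN$. With
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ acting on the target
factor, the curvature term is defined by
\begin{equation}\label{eq:force}
 h(\cR(\phi,\Psi),W)=\frac12\sum_{\alpha=1}^2
 \operatorname{Re}\pair{e_\alpha\cdot R(W,d\phi(e_\alpha))\Psi}{\Psi},
\end{equation}
where $(e_1,e_2)$ is an orthonormal frame of $TM$. On an oriented
target surface, $dA(X,Y)=h(JX,Y)$, and $R(X,JX)=-KJ$ for unit vectors
$X$.

We use two standard facts about the source. First, uniformization
gives $g=e^{2u}g_0$ with $(M,g_0)=\RR^2/\Lambda$ flat. If
$(\phi,\Psi)$ solves \eqref{eq:DH} for $g_0$, then
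$(\phi,e^{-u/2}\Psi)$ solves it for $g$, under the canonical
identification of the spinor bundles \cite[Section~3]{CJLW06}. Since
$\tau_g=e^{-2u}\tau_{g_0}$ and $E_g=E_{g_0}$, we assume from now on
that $g=g_0$.

Second, spin structures on $\RR^2/\Lambda$ correspond to homomorphisms
$\varepsilon:\Lambda\to\{\pm1\}$, the trivial one to
$\varepsilon\equiv1$. Spinors are maps $\xi:\RR^2\to\CC^2$ with
$\xi(x+\nu)=\varepsilon(\nu)\xi(x)$ for $\nu\in\Lambda$, and the spin
connection is ordinary differentiation \cite[Section~2.1]{Ginoux09}.
We write $\Lambda^*=\{k\in\RR^2:\pair k\Lambda\subset\ZZ\}$.

A \emph{loop} is a Lipschitz map on $\RR/\ZZ$, also regarded as a
periodic curve on $\RR$. Its \emph{holonomy} is the parallel transport
from $s=0$ to $s=1$, and its length is $L(\gamma)$. Reparametrizing a
loop with constant speed changes neither.

\begin{lemma}[From loops to solutions]\label{lem:spinor}
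Let $\gamma$ be a smooth nonconstant loop in an oriented Riemannian
surface. Suppose that it satisfies \eqref{eq:magnetic} and has
holonomy $\sigma\id$ with $\sigma\in\{\pm1\}$. Let
$k\in\Lambda^*\setminus\{0\}$ satisfy
\begin{equation}\label{eq:spin}
 \varepsilon(\nu)=\sigma^{\pair k\nu}\qquad(\nu\in\Lambda).
\end{equation}
Then $\phi([x])=\gamma(\pair kx)$ solves \eqref{eq:DH} with a parallel
twisted spinor. It has rank one, nowhere-vanishing tension, and energy
$\frac12|k|^2L(\gamma)^2\Area(M)$.
\end{lemma}

\begin{proof}
Take a parallel unit field $X$ along $\gamma:\RR\to N$, and let
$Y=\lambda JX$. Both fields are multiplied by $\sigma$ under
$s\mapsto s+1$, and \eqref{eq:magnetic} reads
$\nabla_s\dot\gamma=-R(X,Y)\dot\gamma$. Put $e=k/|k|$, choose
$\chi\in\CC^2$ with $|\chi|^2=|k|$, and define
\[
 \Psi(x)=\chi\otimes X(\pair kx)+(e\cdot\chi)\otimes Y(\pair kx).
\]
By \eqref{eq:spin}, $\Psi$ is a twisted spinor on $M$. It is parallel,
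so $\D^\phi\Psi=0$.

We have $d\phi(e)=|k|\dot\gamma$, and $d\phi$ vanishes on $e^\perp$.
The endomorphism $S=R(W,d\phi(e))$ is skew, and
$e\cdot S\Psi=(e\cdot\chi)\otimes SX-\chi\otimes SY$. Thus
\eqref{eq:force} and the symmetries of $R$ give
\[
 h(\cR(\phi,\Psi),W)=|\chi|^2h(SX,Y)
 =-|k|^2h(R(X,Y)\dot\gamma,W).
\]
Hence $\cR(\phi,\Psi)=|k|^2\nabla_s\dot\gamma=\tau(\phi)$. By
\eqref{eq:magnetic}, the speed of $\gamma$ is constant, so it equals
$L(\gamma)>0$, and $\nabla_s\dot\gamma$ has no zeros. The remaining
assertions follow.
\end{proof}

\section{Shortest loops with prescribed holonomy}\label{sec:loops}

Let $N$ be a closed surface with $K\not\equiv0$. Cover it by finitely
many coordinate unit disks, each chart extending beyond the closed
disk, and orient each disk by its coordinates. By the Lebesgue number
lemma, every sufficiently short loop lies in one of these disks. The
letters $c$ and $C$ denote positive constants depending only on $h$
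and this atlas.

\subsection{The holonomy angle in a disk}

On one of the disks $D$, choose an orthonormal frame $(P,JP)$ and
write $\nabla P=\omega\otimes JP$, so that $d\omega=-K\,dA$. The field
$\cos\alpha\,P+\sin\alpha\,JP$ is parallel along $\gamma$ exactly when
$\dot\alpha=-\omega(\dot\gamma)$. The holonomy of a loop in $D$ is
therefore the rotation through
\[
 A(\gamma):=-\int_\gamma\omega.
\]
For two loops $\gamma_0,\gamma_1$ in $D$, use the coordinates to set
$w=\gamma_1-\gamma_0$ and $\gamma_t=\gamma_0+tw$. For almost every
$s$, the chain rule gives
$\partial_t(\omega_{\gamma_t}(\dot\gamma_t))
-\partial_s(\omega_{\gamma_t}(w))=d\omega_{\gamma_t}(w,\dot\gamma_t)$.
Integration yields Stokes' formula
\begin{equation}\label{eq:stokes}
 A(\gamma_1)-A(\gamma_0)
 =\int_0^1\!\!\int_0^1K(\gamma_t)\,dA(w,\dot\gamma_t)\,ds\,dt.
\end{equation}
In particular,
\begin{equation}\label{eq:estimate}
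 |A(\gamma_1)-A(\gamma_0)|
 \le C\,\|\gamma_1-\gamma_0\|_\infty
 \bigl(L(\gamma_0)+L(\gamma_1)\bigr)\max_{s,t}|K(\gamma_t(s))|.
\end{equation}

\begin{lemma}[The multiplier rule]\label{lem:multiplier}
Let $\gamma$ be a loop in $D$ of constant speed $L>0$ along which $K$
does not vanish. If $\gamma$ is shortest among the loops in $D$ with
the same value of $A$, then it is smooth, and
$\nabla_s\dot\gamma=\lambda K(\gamma)J\dot\gamma$ for some
$\lambda\in\RR$.
\end{lemma}

\begin{proof}
For smooth $w:\RR/\ZZ\to\RR^2$, the derivatives of $L(\gamma+tw)$ and
$A(\gamma+tw)$ at $t=0$ are
\begin{align*}
 \delta L(w)&=\frac1L\int_0^1\Bigl(h_{ij}\dot\gamma^j\dot w^i
   +\tfrac12\partial_ih_{jl}\,\dot\gamma^j\dot\gamma^lw^i\Bigr)ds,\\
 \delta A(w)&=-\int_0^1K(\gamma)\,h(J\dot\gamma,w)\,ds,
\end{align*}
the second by \eqref{eq:stokes}. Since $K(\gamma)J\dot\gamma\ne0$
almost everywhere, we can fix $w_0$ with $\delta A(w_0)\ne0$. For each
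$w$, the length and the angle of $\gamma+aw+bw_0$ are smooth functions
of $(a,b)$ near $(0,0)$, because $|\dot\gamma|=L>0$ almost everywhere.
Lagrange's rule in these two variables gives
$L\,\delta L(w)=\lambda\,\delta A(w)$, where
$\lambda=L\,\delta L(w_0)/\delta A(w_0)$ is independent of $w$. Thus,
in the sense of distributions on $\RR/\ZZ$,
\[
 \frac d{ds}\bigl(h_{ij}\dot\gamma^j\bigr)
 =\tfrac12\partial_ih_{jl}\,\dot\gamma^j\dot\gamma^l
  +\lambda K\,h_{ij}(J\dot\gamma)^j.
\]
The right side is bounded, so $\gamma\in C^1$. If $\gamma\in C^m$, the
right side is in $C^{m-1}$, so $\gamma\in C^{m+1}$. Hence $\gamma$ is
smooth, and the last display is the asserted equation in coordinates.
\end{proof}

\subsection{The shortest loop and the existence theorem}

\begin{proposition}\label{prop:loop}
For every sufficiently small $\theta>0$, one of the coordinate disks
contains a smooth loop that satisfies \eqref{eq:magnetic} and whose
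holonomy is a rotation through $\pm\theta$.
\end{proposition}

\begin{proof}
Let $0<\theta<\pi$. Denote by $\cC$ the set of all loops in $N$ whose
holonomy is a rotation through $\pm\theta$, and by $L$ the infimum of
their lengths. The definition involves no orientation of $N$. A loop
in one of the disks belongs to $\cC$ exactly when
$A(\gamma)\in\pm\theta+2\pi\ZZ$, and then $|A(\gamma)|\ge\theta$.

\step{Step 1: Compare with a circle.}
Fix a point where $K\ne0$, and consider small coordinate circles of
radius $r$ about it. Their length is at most $Cr$. Their angle $A$ is
the integral of $K$ over the enclosed disk, so it is continuous in
$r$, tends to zero with $r$, and satisfies $|A|\ge cr^2$. For small
$\theta$, one of these circles has $|A|=\theta$. Therefore
\begin{equation}\label{eq:upper}
 L^2\le C\theta.
\end{equation}

\step{Step 2: Find a shortest loop.}
Parametrize a minimizing sequence $\gamma_j\in\cC$ with constant
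speed. By Arzel\`a--Ascoli, a subsequence converges uniformly to an
$L$-Lipschitz loop $\gamma$. For small $\theta$, \eqref{eq:upper}
places $\gamma$ in one of the disks $D$, which then also contains
$\gamma_j$ for large $j$. By \eqref{eq:estimate},
$A(\gamma_j)\to A(\gamma)$. Hence $\gamma\in\cC$, so $\gamma$ is
nonconstant and $L(\gamma)\ge L$. It follows that $|\dot\gamma|=L>0$
almost everywhere.

\step{Step 3: Exclude zeros of the curvature.}
Suppose that $K(p)=0$ at a point $p$ of $\gamma$. Apply
\eqref{eq:estimate} to $\gamma_1=\gamma$ and the constant loop
$\gamma_0=p$. All the loops $\gamma_t$ lie within coordinate distance
$CL$ of $p$, so $|K|\le CL$ along them. Together with
\eqref{eq:upper}, this gives
\[
 \theta\le|A(\gamma)|\le CL^3\le C\theta^{3/2},
\]
which is false for small $\theta$.

\step{Step 4: Obtain the equation.}
Every loop in $D$ with the same angle as $\gamma$ belongs to $\cC$, so
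Lemma~\ref{lem:multiplier} applies. If $\lambda=0$, then $\dot\gamma$
is parallel and periodic, and the holonomy fixes the nonzero vector
$\dot\gamma(0)$. A rotation through $\pm\theta$ fixes no such vector.
Thus $\lambda\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a large integer $n$, and let $\gamma$ be the loop given by
Proposition~\ref{prop:loop} for $\theta=\pi/n$, lying in the disk $D$.
The loop $s\mapsto\gamma(ns)$ has holonomy $-\id$ and satisfies
\eqref{eq:magnetic} with $n\lambda$ in place of $\lambda$. For
$\sigma=-1$, condition \eqref{eq:spin} merely prescribes the parities
of the two coordinates of $k$ in a basis of $\Lambda^*$. For any spin
structure it thus has solutions $k_j\ne0$ with $|k_j|\to\infty$.
Lemma~\ref{lem:spinor}, applied in the oriented surface $D\subset N$,
shows that the maps
\[
 \phi_j([x])=\gamma(n\pair{k_j}x)
\]
solve \eqref{eq:DH} with parallel twisted spinors and satisfy
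\eqref{eq:conclusions}. They take values in $D$, so they are
null-homotopic.
\end{proof}

\section{Prescribed homotopy classes in negative curvature}
\label{sec:homotopy}

We now carry out the same minimization on a cylinder covering $N$. We
use three classical facts about a closed surface with $K<0$: it is
aspherical, each nontrivial free homotopy class of loops contains a
closed geodesic, and each nontrivial abelian subgroup of $\pi_1(N)$ is
infinite cyclic \cite[Chapters~7 and~12]{doCarmo92}.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
By Theorem~\ref{thm:main}, we may assume that the given class is
nontrivial. Maps into an aspherical space are determined up to
homotopy by the induced homomorphism of fundamental groups, modulo
conjugacy \cite[Propositions~1B.9 and~4A.2]{Hatcher02}. Here that
homomorphism has infinite cyclic image. It therefore has the form
$\nu\mapsto\beta^{\pair k\nu}$ with $1\ne\beta\in\pi_1(N)$ and
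$0\ne k\in\Lambda^*$. For every loop $\gamma$ freely homotopic to
$\beta$, the map $[x]\mapsto\gamma(\pair kx)$ lies in the given class.
By Lemma~\ref{lem:spinor} with $\sigma=1$, it suffices to find such
loops that satisfy \eqref{eq:magnetic}, have trivial holonomy, and are
arbitrarily long.

\step{Step 1: Pass to a cylinder.}
Let $Z$ be the cover of $N$ associated with $\langle\beta\rangle$.
Since $K<0$ and $N$ is oriented, Fermi coordinates along a closed
geodesic in the class $\beta$, of length $L_0$, identify $Z$ with
$\RR\times\RR/\ZZ$. The metric is
\[
 dr^2+G(r,y)^2dy^2,\qquad
 G_{rr}=-KG,\qquad G(0,y)=L_0,\qquad G_r(0,y)=0.
\]
Thus $G\ge L_0$ and $G_{rr}\ge a:=L_0\min_N|K|>0$, which gives
\begin{equation}\label{eq:growth}
 rG_r\ge ar^2,\qquad G\ge\tfrac12ar^2.
\end{equation}
For the global frame $P=\partial_r$ we have $\omega=G_r\,dy$. We
consider only loops that wind once around $Z$; they project to the
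class $\beta$. The lifts to $\RR^2$ of two such loops differ by a
periodic function. Hence \eqref{eq:stokes} and
Lemma~\ref{lem:multiplier} hold for these loops with the same proofs,
and so does \eqref{eq:estimate} on each band $|r|\le r_0$.

\step{Step 2: Minimize at a fixed angle.}
By \eqref{eq:growth}, the angles $A=-\int_0^1G_r(r,y)\,dy$ of the
circles $r=\text{const}$ take every real value. A loop of length at
most $\ell$ contains a point where $G\le\ell$, so it lies in the
compact band $|r|\le\sqrt{2\ell/a}+\ell$. As in Step~2 of
Proposition~\ref{prop:loop}, for each $b\in\RR$ there is a shortest
loop $\gamma_b$ with $A(\gamma_b)=b$, of constant positive speed. The
form $\omega$ is bounded on each band, so a bound on $L(\gamma_b)$
implies a bound on $|b|$. Thus $L(\gamma_b)\to\infty$ as $b\to\infty$.

\step{Step 3: Exclude geodesics.}
Lemma~\ref{lem:multiplier} applies to $\gamma_b$. If $\lambda=0$, the
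geodesic equation $\ddot r=GG_r\dot y^2$ gives
\[
 0=\int_0^1\frac d{ds}(r\dot r)\,ds
  =\int_0^1\bigl(\dot r^2+rGG_r\dot y^2\bigr)\,ds.
\]
By \eqref{eq:growth}, $r\dot y\equiv0$. Hence $G_r\dot y\equiv0$ and
$b=0$. The projections of $\gamma_{2\pi j}$, $j=1,2,\ldots$, are
therefore the required loops.
\end{proof}

Taking $b=(2j+1)\pi$ and $\sigma=-1$ instead treats the spin structure
$\varepsilon(\nu)=(-1)^{\pair k\nu}$. This is the other compatible
spin structure considered in \cite[Section~6]{JZ26a}.

\end{document}
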